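# A short proof that long-range exclusion converges to the stochastic Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Jara proved that the equilibrium density fluctuations of weakly asymmetric exclusion on $\mathbb Z$ converge to the stochastic Burgers equation whenever the jump law is irreducible and has finite variance. We give a short proof that does not use the second-order Boltzmann–Gibbs principle. It rests on one elementary estimate: the space-time average of a product of two occupation variables is Hölder continuous in the distance between them. The microscopic drift and the mollified square of the field are both mixtures of such products, so in the limit they are proportional.

## 1. The theorem

Let $s$ be a symmetric probability on $\mathbb Z\setminus\{0\}$ that is irreducible, meaning that its support generates $\mathbb Z$. Let $a:\mathbb Z\to\mathbb R$ be antisymmetric. Assume that
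$$\sigma^2=\sum_z z^2s(z)<\infty,\qquad |a|\le Cs,$$
and put $m=\sum_z za(z)$. Let $p_n=s+\gamma_na\ge0$, where $b_n:=\sqrt n\,\gamma_n\to b\in\mathbb R$.

Let $\eta(t)$ be the exclusion process on $\{0,1\}^{\mathbb Z}$ with generator
$$L_nh(\eta)=n^2\sum_{x,z}p_n(z)\,\eta_x(1-\eta_{x+z})\,\big(h^{x,x+z}(\eta)-h(\eta)\big),$$
where $h^{x,y}$ is $h$ composed with the exchange of $\eta_x$ and $\eta_y$. The process starts from its invariant measure $\mu$, the Bernoulli product measure of density $\frac12$. Write $\bar\eta_x=\eta_x-\frac12$. For $f$ in the Schwartz space $\mathcal S$, set
$$Y^n_t(f)=\frac1{\sqrt n}\sum_x\bar\eta_x(t)\,f(x/n).$$

**Theorem 1** (Gonçalves–Jara [GJ17]). *For every $T$, $Y^n$ converges in law in $D([0,T];\mathcal S')$ to the stationary energy solution of*
$$\partial_tY=\tfrac{\sigma^2}2\Delta Y+bm\,\nabla Y^2+\tfrac\sigma2\nabla\xi. \tag{1}$$

We recall what this means. Fix a smooth probability density $\phi$ supported in $[-1,1]$. For $0<\varepsilon\le1$ let $\phi^\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$ and
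$$Q^\varepsilon_t(Y,f)=\int_0^t\!\!\int_{\mathbb R}(Y_\tau*\phi^\varepsilon)(v)^2f'(v)\,dv\,d\tau .$$
A continuous $\mathcal S'$-valued process $Y$ is a *stationary energy solution* of (1) if there is a continuous $\mathcal S'$-valued process $A$, with $A_0=0$, such that the following hold for all $f\in\mathcal S$.

- **(E1)** Each $Y_t$ is a white noise of variance $\frac14$.
- **(E2)** $A(f)$ has zero quadratic variation, and
$$M_t(f)=Y_t(f)-Y_0(f)-\tfrac{\sigma^2}2\int_0^tY_\tau(f'')\,d\tau-A_t(f)$$
is a martingale in the filtration of $(Y,A)$, with quadratic variation $\frac14\sigma^2t\int (f')^2$.
- **(E3)** For every $T$, the reversed pair $(Y_{T-t},A_{T-t}-A_T)_{t\le T}$ satisfies (E2).
- **(E4)** $-bm\,Q^\varepsilon_t(Y,f)\to A_t(f)$ in probability as $\varepsilon\to0$, for every $t$.

This notion comes from [GJ14, GuJ]. Gubinelli and Perkowski proved that (E1)–(E4) determine the law of $Y$ [GP, Theorem 2.4 and the remark "Martingale problem"]. Our signs in (E3) and (E4) are those of [GP], which correspond to (1). Both are misprinted in the arXiv version of [GJ17].

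## 2. Earlier proofs and what is new

The proof in [GJ17] has four technical parts.

1. A variational estimate and a moving-particle lemma replace the long-range current by a nearest-neighbour one.
2. A separate interpolation argument shows that the error is tight.
3. The second-order Boltzmann–Gibbs principle replaces the nearest-neighbour current by a squared block average. It is quoted from [GJ14], where the proof uses a spectral gap, equivalence of ensembles and a multiscale iteration.
4. Three lemmas on discrete approximation deal with the tails of $s$ and $a$.

Part 3 has been simplified in related settings. Gonçalves, Jara and Simon [GJS] removed the spectral gap but kept the multiscale iteration. The shortest proofs of the principle that I know are for Gaussian nearest-neighbour models [JM, BM]. They factor the error and prove two block estimates. Among recent papers, [CCGO] uses one-block and two-block estimates for a model with long jumps, and [G] follows the scheme of [GJ14]. Substituting a shorter proof of the principle into [GJ17] still leaves two successive replacement arguments, together with parts 2 and 4.

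**What is new.** We replace all four parts by a direct study of
$$B_t(r,g)=\int_0^t\sum_xg(x/n)\,\bar\eta_x(\tau)\,\bar\eta_{x+r}(\tau)\,d\tau,\qquad r\ge1, \tag{2}$$
as a function of the distance $r$. One telescoping sum shows that it is $\frac12$-Hölder in $r/n$. This is the only replacement estimate in the paper. It handles the long jumps, gives tightness of the drift, and identifies the nonlinearity. Writing every discrete test function as an average of translates of a smooth one takes care of the tails.

No Boltzmann–Gibbs principle, spectral gap, equivalence of ensembles, multiscale iteration or second block estimate is used. Sections 3–5 contain the whole proof. Section 6, which is not needed for Theorem 1, proves the extension to all densities that is asserted without proof in [GJ17].

**Borrowed ideas.** Lemma 2 is a weak form of the Kipnis–Varadhan inequality [KLO, Lemma 2.4]. The computation in Proposition 3(a) is that of the one-block estimate in [GJS] and [JM, Lemma 1], with the block average left out. The choice $\ell\approx n\sqrt t$ in Proposition 3(b), and the scheme of tightness followed by identification, come from [GJ14]. Assing [A] expanded the mollified square into pair products for the nearest-neighbour model and estimated the terms by a resolvent method.

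**Quoted results.** As in [GJ17], we quote the uniqueness theorem, which is needed to speak of *the* energy solution, and the following standard facts. A sequence is *C-tight* if it is tight and all its limit points are continuous.

- *Exclusion processes* [L, Chapters I, IV, VIII]. Local functions form a core for $L_n$ in $L^2(\mu)$. Dynkin's formula applies to $F$ and $F^2$ when $F=\sum c_x\eta_x$ with $\sum|c_x|<\infty$. The time reversal of the stationary process is the same process with $a$ replaced by $-a$.
- *Kolmogorov's criterion.* Continuous real processes that start at $0$ and satisfy $\mathbb E|X^n_t-X^n_\tau|^2\le C|t-\tau|^{3/2}$ on $[0,T]$ are C-tight.
- *Martingale central limit theorem* [W, Theorem 2.1]. Let $M^n$ be square-integrable martingales starting at $0$, with jumps bounded by constants tending to $0$. If $\langle M^n\rangle$ is continuous and $\langle M^n\rangle_t\to ct$ in probability for each $t$, then $M^n$ converges in law to a Brownian motion of variance $ct$.
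- *Mitoma's criterion* [M]. Let $X^n$ be càdlàg $\mathcal S'$-valued processes such that $X^n(f)$ is C-tight for each $f\in\mathcal S$. Then every subsequence has a further subsequence that converges in law, in every $D([0,T];\mathcal S')$, to a continuous process. The same holds for pairs of processes.

## 3. Products at distance $r$

We write $\|\cdot\|$ for the $L^2$ norm of a random variable and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. For $g:\mathbb R\to\mathbb R$ put
$$g_u=g(\cdot+u),\qquad [g]=\sup_{n\ge1,\;u\in\mathbb R}\Big(\frac1n\sum_xg_u(x/n)^2\Big)^{1/2}.$$
The norm $[\,\cdot\,]$ is translation invariant. It is finite on $\mathcal S$, because each interval $[k,k+1)$ contains exactly $n$ of the points $x/n+u$. Independence and the identity $g_u-g=\int_0^ug'_v\,dv$ give
$$\|Y^n_t(g)\|\le[g],\qquad [g_u-g]\le\min\big(2[g],\,|u|\,[g']\big). \tag{3}$$

For local $h$, the Dirichlet form is
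$$\mathcal E(h):=\langle h,-L_nh\rangle=\frac{n^2}2\sum_{z\ge1}s(z)D_z(h)^2,\qquad D_z(h)^2:=\sum_x\|h^{x,x+z}-h\|^2 .$$
For distinct sites, transpositions satisfy $(x\;y')=(x\;y)(y\;y')(x\;y)$, and they preserve $\mu$. The triangle inequality therefore gives $D_{z+w}\le2D_z+D_w$. Also $D_{-z}=D_z$. So the integers $z$ that admit a bound $D_z^2\le C_zn^{-2}\mathcal E$ form a group containing the support of $s$. By irreducibility,
$$D_1(h)^2\le Cn^{-2}\mathcal E(h). \tag{4}$$

**Lemma 2.** *If $V\in L^2(\mu)$ satisfies $\langle V,h\rangle^2\le c\,\mathcal E(h)$ for all local $h$, then*
$$\Big\|\int_0^tV(\eta(\tau))\,d\tau\Big\|^2\le2ct.$$

*Proof.* Since local functions are a core, the hypothesis holds on the domain of $L_n$. Let $P$ be the semigroup and put $h_\tau=\int_\tau^tP_{\theta-\tau}V\,d\theta$. By stationarity and the Markov property, the left side equals $2I$, where $I=\int_0^t\langle V,h_\tau\rangle\,d\tau$.

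The function $h_\tau$ lies in the domain and satisfies $-\partial_\tau h_\tau=V+L_nh_\tau$, with $h_t=0$. Pairing with $h_\tau$ and integrating gives
$$I=\tfrac12\|h_0\|^2+\int_0^t\mathcal E(h_\tau)\,d\tau .$$
By the hypothesis and Cauchy–Schwarz, $I^2\le ct\int_0^t\mathcal E(h_\tau)\,d\tau\le ctI$. ∎

**Proposition 3.** *There is a constant $C$, depending only on $s$, such that for all $n,r,r'\ge1$, $t\ge0$ and $g\in\mathcal S$,*
$$\text{(a)}\quad\|B_t(r',g)-B_t(r,g)\|\le C[g]\sqrt{t\,|r'-r|/n},\qquad\quad\text{(b)}\quad\|B_t(r,g)\|\le C[g]\,t^{3/4}.$$

*Proof.* Let $W_r=\sum_xg(x/n)\bar\eta_x\bar\eta_{x+r}$ be the integrand in (2).

(a) Let $r<r'$. Telescoping $\bar\eta_{x+r'}-\bar\eta_{x+r}$ gives
$$W_{r'}-W_r=\sum_yG_y\,(\bar\eta_{y+1}-\bar\eta_y),\qquad G_y=\sum_{x:\;r\le y-x<r'}g(x/n)\,\bar\eta_x .$$
The function $G_y$ depends only on sites strictly to the left of $y$. Exchanging $\eta_y$ and $\eta_{y+1}$ therefore gives, for local $h$,
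$$\langle W_{r'}-W_r,h\rangle=\sum_y\langle G_y\bar\eta_y,\;h^{y,y+1}-h\rangle .$$
Each $x$ occurs in $r'-r$ of the sums $G_y$, so independence gives $\sum_y\|G_y\bar\eta_y\|^2\le(r'-r)\,n[g]^2$. By Cauchy–Schwarz and (4),
$$\langle W_{r'}-W_r,h\rangle^2\le C\,\frac{r'-r}n\,[g]^2\,\mathcal E(h).$$
Now apply Lemma 2.

(b) The products $\bar\eta_x\bar\eta_{x+k}$, for $x\in\mathbb Z$ and $k\ge1$, are orthogonal. Hence the average of $W_r,\dots,W_{r+\ell-1}$ has norm at most $[g]\sqrt{n/\ell}$, and its time integral has norm at most $t[g]\sqrt{n/\ell}$. Comparing $B_t(r,g)$ with this integral by (a), we get
$$\|B_t(r,g)\|\le C[g]\sqrt{t(\ell-1)/n}+t[g]\sqrt{n/\ell}.$$
For $t>0$, take $\ell=\lceil n\sqrt t\,\rceil$. ∎

From now on fix $f\in\mathcal S$ and $T$, and let $t\le T$. Constants $C$ may depend on $f$, $T$ and the model, but not on $n$, $t$ or $\varepsilon$.

For a finite signed measure $\pi$ on $\{1,2,\dots\}\times\mathbb R$, define the *mixture*
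$$B_t(\pi)=\int B_t(r,f'_u)\,\pi(dr,du).$$
A mixture concentrated at small $r/n$ and small $u$ is nearly determined by its total mass.

**Corollary 4.** *We have $\|B_t(\pi)\|\le Ct^{3/4}\int d|\pi|$ and*
$$\Big\|B_t(\pi)-B_t(1,f')\int d\pi\Big\|\le C\int\big(\sqrt{r/n}+|u|\big)\,d|\pi| .$$

*Proof.* The first bound follows from (b) and Minkowski's inequality. For the second, write
$$B_t(r,f'_u)-B_t(1,f')=\big(B_t(r,f')-B_t(1,f')\big)+B_t(r,f'_u-f').$$
Apply (a) to the first term, apply (b) and (3) to the second, and integrate. ∎

## 4. The drift and the square are mixtures

**The drift.** For $z\ge1$, the rate of jumps from $x$ to $x+z$ minus the rate of jumps from $x+z$ to $x$ equals
$$n^2s(z)(\bar\eta_x-\bar\eta_{x+z})+n^2\gamma_na(z)\big(\tfrac12-2\bar\eta_x\bar\eta_{x+z}\big). \tag{5}$$
A jump from $x$ to $x+z$ changes $Y^n(f)$ by
$$n^{-1/2}\Big(f\big(\tfrac{x+z}n\big)-f\big(\tfrac xn\big)\Big)=n^{-1/2}\int_0^{z/n}f'_u(x/n)\,du .$$
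Multiply these two expressions and sum over $x\in\mathbb Z$ and $z\ge1$. The sums converge absolutely. The constant $\frac12$ contributes nothing, because the increments of $f$ sum to zero over $x$. Dynkin's formula thus reads
$$Y^n_t(f)=Y^n_0(f)+\int_0^tY^n_\tau(\Delta_nf)\,d\tau+A^n_t(f)+M^n_t(f),$$
where $M^n(f)$ is a martingale,
$$\Delta_nf=n^2\sum_{z\ge1}s(z)\big(f_{z/n}+f_{-z/n}-2f\big)=\sum_{z\ge1}z^2s(z)\int_{-1}^1(1-|\theta|)\,f''_{\theta z/n}\,d\theta,$$
and
$$A^n_t(f)=B_t(\pi_n),\qquad\pi_n(\{z\},du)=-2b_n\,n\,a(z)\,\mathbf 1_{[0,z/n]}(u)\,du .$$
For each $n$, $A^n$ is a continuous $\mathcal S'$-valued process.

By (3) and dominated convergence,
$$\big[\Delta_nf-\tfrac{\sigma^2}2f''\big]\le C\sum_{z\ge1}z^2s(z)\min(1,z/n)\longrightarrow0 .$$
Hence
$$Y^n_t(f)=Y^n_0(f)+\tfrac{\sigma^2}2\int_0^tY^n_\tau(f'')\,d\tau+A^n_t(f)+M^n_t(f)+R^n_t,\qquad\Big\|\sup_{t\le T}|R^n_t|\Big\|\to0. \tag{6}$$

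The measure $\pi_n$ has total mass $-b_nm$, and its total variation is bounded in $n$. Corollary 4 and stationarity give
$$\|A^n_t(f)-A^n_\tau(f)\|\le C|t-\tau|^{3/4}, \tag{7}$$
$$\|A^n_t(f)+b_nm\,B_t(1,f')\|\le C\sum_{z\ge1}z|a(z)|\big(\sqrt{z/n}+z/n\big)\le Cn^{-1/2}. \tag{8}$$

**The square.** We have $(Y^n*\phi^\varepsilon)(v)=n^{-1/2}\sum_x\bar\eta_x\,\phi^\varepsilon(v-x/n)$. Expand the square, and substitute $v=x/n+u$ in the term containing $\bar\eta_x\bar\eta_{x+r}$, for each $r\ge0$. Since $\bar\eta_x^2=\frac14$, we obtain the identity
$$Q^\varepsilon_t(Y^n,f)=B_t(\pi^\varepsilon_n)+\frac t4\int\phi^\varepsilon(u)^2\,\frac1n\sum_xf'_u(x/n)\,du, \tag{9}$$
where
$$\pi^\varepsilon_n(\{r\},du)=\tfrac2n\,\phi^\varepsilon(u)\,\phi^\varepsilon(u-r/n)\,du,\qquad r\ge1 .$$

Fix $\varepsilon$ and let $n\to\infty$. The last term of (9) tends to $0$, because $\int f'=0$. The positive measure $\pi_n^\varepsilon$ is supported on $\{r/n\le2\varepsilon,\ |u|\le\varepsilon\}$. Its mass is a Riemann sum that converges to
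$$2\iint_{w<u}\phi^\varepsilon(u)\,\phi^\varepsilon(w)\,dw\,du=1 .$$
Since $\|B_t(1,f')\|\le C$, Corollary 4 gives $\limsup_n\|Q^\varepsilon_t(Y^n,f)-B_t(1,f')\|\le C\sqrt\varepsilon$. Together with (8), this proves
$$\limsup_{n\to\infty}\big\|A^n_t(f)+bm\,Q^\varepsilon_t(Y^n,f)\big\|\le C\sqrt\varepsilon. \tag{10}$$

## 5. Proof of Theorem 1

**The martingale.** The jumps of $M^n(f)$ are at most $2\sup|f|/\sqrt n$. Its bracket is
$$\langle M^n(f)\rangle_t=\int_0^t\sum_zz^2p_n(z)\,\Gamma^n_z(\eta(\tau))\,d\tau,\qquad\Gamma^n_z=\frac1n\sum_x\eta_x(1-\eta_{x+z})\Big(\int_0^1f'_{\theta z/n}(x/n)\,d\theta\Big)^2 .$$
Fix $z\ne0$. The mean of $\Gamma^n_z$ tends to $\frac14\int(f')^2$ by (3). Its variance is $O(1/n)$, because each summand is independent of all but two of the others.

Moreover $0\le\Gamma^n_z\le[f']^2$, and $p_n(z)\to s(z)$ with $p_n(z)\le p_n(z)+p_n(-z)=2s(z)$. Dominated convergence in $z$ gives $\langle M^n(f)\rangle_t\to\frac14\sigma^2t\int(f')^2$ in $L^1$. So $M^n(f)$ converges in law to a Brownian motion with this variance.

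**Tightness.** By (3), (7) and Kolmogorov's criterion, the integral in (6) and $A^n(f)$ are C-tight. So is $M^n(f)$, and $Y^n_0(f)$ is bounded in $L^2$. By (6), $Y^n(f)$ is C-tight.

By Mitoma's criterion, every subsequence of $(Y^n,A^n)$ has a further subsequence that converges in law to a continuous pair $(Y,A)$. We work along such a subsequence and check (E1)–(E4).

**(E1).** The variable $Y^n_t(f)$ is a sum of independent centred terms of size $O(n^{-1/2})$, and its variance tends to $\frac14\int f^2$. The central limit theorem gives (E1).

**(E2).** The bound (7) passes to the limit. Therefore
$$\mathbb E\int_0^t\delta^{-1}\big(A_{\tau+\delta}(f)-A_\tau(f)\big)^2d\tau\le C\sqrt\delta,$$
and $A(f)$ has zero quadratic variation.

By (6), $M^n(f)$ converges to $M(f)$ jointly with $(Y^n,A^n)$. So $M(f)$ has the law of the Brownian motion found above, and hence the required quadratic variation.

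Let $\tau<t$, and let $\Phi$ be a bounded continuous function of finitely many values $Y^n_\theta(g)$, $A^n_\theta(g)$ with $\theta\le\tau$ and $g\in\mathcal S$. Then $\mathbb E\big[(M^n_t(f)-M^n_\tau(f))\,\Phi\big]=0$. This identity passes to the limit, because the martingales are bounded in $L^2$. Thus $M(f)$ is a martingale in the filtration of $(Y,A)$.

**(E3).** Time reversal replaces $a$ by $-a$, and hence $\pi_n$ by $-\pi_n$. So $(Y^n_{T-t},A^n_{T-t}-A^n_T)_{t\le T}$ has the same finite-dimensional distributions as the pair $(Y^n,A^n)$ of the model with $-a$. We have just shown that every limit point of the latter pair satisfies (E2).

**(E4).** Fix $\varepsilon$. By (3), the map $v\mapsto(Y^n_\tau*\phi^\varepsilon)(v)$ is bounded and Lipschitz with values in $L^2(\mathbb P)$, uniformly in $n$ and $\tau$. Its square is therefore bounded and Lipschitz with values in $L^1(\mathbb P)$. By (E1), the same holds for $Y$.

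It follows that the $v$-integral in $Q^\varepsilon_t$ is approximated in $L^1(\mathbb P)$ by finite Riemann sums, both for $Y$ and uniformly for the $Y^n$. Each approximation is a finite linear combination of functionals $\int_0^tY_\tau(g)^2d\tau$ with $g\in\mathcal S$, and these are continuous on path space. Hence
$$A^n_t(f)+bm\,Q^\varepsilon_t(Y^n,f)\ \longrightarrow\ A_t(f)+bm\,Q^\varepsilon_t(Y,f)\quad\text{in law}.$$
By (10) and Fatou's lemma, $\|A_t(f)+bm\,Q^\varepsilon_t(Y,f)\|\le C\sqrt\varepsilon$. This gives (E4).

Every limit point is therefore a stationary energy solution of (1). Since its law is unique, the whole sequence converges. ∎

## 6. Other densities

Let $\rho\in(0,1)$ and $\chi=\rho(1-\rho)$. Start the process from the Bernoulli product measure of density $\rho$, and put $\bar\eta_x=\eta_x-\rho$ and $c_n=(1-2\rho)\,m\,n\gamma_n$.

**Theorem 5.** *The field $Y^n_t(f)=n^{-1/2}\sum_x\bar\eta_x(t)f(x/n-c_nt)$ converges in law in $D([0,T];\mathcal S')$ to the stationary energy solution of*
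$$\partial_tY=\tfrac{\sigma^2}2\Delta Y+bm\,\nabla Y^2+\sigma\sqrt\chi\,\nabla\xi,$$
*defined by (E1)–(E4) with $\chi$ in place of $\frac14$.*

*Proof.* Repeat Sections 3–5, evaluating every test function at time $t$ at $x/n-c_nt-d_n$ instead of $x/n$. Here $d_n$ is an arbitrary real sequence. All bounds are uniform in $d_n$, since $[\,\cdot\,]$ is translation invariant and Riemann sums of Schwartz functions converge uniformly over translations. A time shift changes only $d_n$. Time reversal changes $d_n$ and the signs of $a$ and $c_n$. So (7) and (E3) follow as before. Three steps need a change.

First, the function $V$ in Lemma 2 now depends on time. It is $C^1$ with values in $L^2(\mu)$ and satisfies the hypothesis at each time. The function $h_\tau=\int_\tau^tP_{\theta-\tau}V_\theta\,d\theta$ is a classical solution of $-\partial_\tau h_\tau=V_\tau+L_nh_\tau$ [P, Chapter 4, Corollary 2.5], so the same proof applies.

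Second, the factor $\frac12-2\bar\eta_x\bar\eta_{x+z}$ in (5) becomes
$$2\chi+(1-2\rho)(\bar\eta_x+\bar\eta_{x+z})-2\bar\eta_x\bar\eta_{x+z}.$$
The moving frame also adds $-c_nY^n_\tau(f')$ to the drift. The two new linear terms sum to $Y^n_\tau(e_n)$, where
$$e_n=(1-2\rho)\,n^2\gamma_n\sum_{z\ge1}a(z)\int_{-z/n}^{z/n}(f'_u-f')\,du .$$
By (3), $[e_n]\le|\gamma_n|\,[f'']\sum_{z\ge1}z^2|a(z)|\to0$. So this term is absorbed into $R^n$ in (6).

Third, the diagonal term in (9) becomes
$$\int_0^t\frac1n\sum_x\bar\eta_x(\tau)^2\,k(x/n-c_n\tau-d_n)\,d\tau,\qquad k=\int\phi^\varepsilon(u)^2f'_u\,du\in\mathcal S .$$
The integrand has variance $O(1/n)$. Its mean tends to $\chi\int k=0$, uniformly in $\tau$. So this term still vanishes in $L^2$. ∎
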